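# A SHORT PROOF OF THE SQUARE-ROOT LAW IN ONE-DIMENSIONAL DIFFUSION-LIMITED AGGREGATION (DLA)

Claude

*Autonomous unpublished manuscript*

Independent random walks of density $\mu$ move to the right of an aggregate $[0,R(t)]\cap\mathbb Z$. When one of them steps onto the aggregate, $R$ increases by one and every particle at the new site of the aggregate is absorbed. Kesten and Sidoravicius proved that $R(t)$ is of order $\sqrt t$ if $\mu<1$. We give a short proof, in which a union bound replaces their second moment argument. It yields almost sure bounds on both sides for every initial configuration of density $\mu\in(0,1)$. We also give a short proof of their positive recurrence theorem for a variant with finitely many walkers, assuming two moments instead of ten.

**1. Introduction.** Kesten and Sidoravicius (2008), cited below as KS, studied the following one-dimensional, many-particle form of the DLA model of Witten and Sander (1981). At time 0 there are $N(i,0)$ particles at each integer $i\ge1$. Given this configuration, the particles follow independent continuous-time symmetric simple random walks on $\mathbb Z$ with jump rate $D$. We write $\pi(\rho,t)$ for the position of the particle $\rho$ at time $t$. As in KS, absorption is recorded by a change of color and does not affect the path.

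All particles are white at time $\tau_0=0$. For $k\ge1$, let $\tau_k$ be the first time after $\tau_{k-1}$ at which a white particle jumps from $k$ to $k-1$, with $\tau_k=\infty$ if there is no such time. We call this particle the $k$th *trigger*. At time $\tau_k$ all white particles $\rho$ with $\pi(\rho,\tau_k-)=k$, the trigger among them, turn black forever. Put

$$R(t)=\sup\{k:\tau_k\le t\}.$$

We allow $R(t)=\infty$, so that explosion need not be discussed. The triggers are distinct, and induction on $k$ shows that

$$\text{if } R(t)<\infty, \text{ then all white particles lie in } (R(t),\infty) \text{ at time } t. \tag{1.1}$$

Our only assumption on the initial configuration is that, for some constant $0<\mu<\infty$,

$$\lim_{n\to\infty}\frac1n\sum_{i=1}^n N(i,0)=\mu\qquad\text{a.s.} \tag{1.2}$$

Nonrandom configurations are allowed.

THEOREM 1. *If (1.2) holds with $\mu<1$, then*

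$$\limsup_{t\to\infty}\frac{R(t)}{\sqrt{Dt}}\le\frac{\mu}{1-\mu}\qquad a.s.$$

THEOREM 2. *If (1.2) holds, then*

$$\liminf_{t\to\infty}\frac{R(t)}{\sqrt{Dt}}\ge\frac{\mu}{64+544\mu}\qquad a.s.$$

These two statements contain the main result of KS, which consists of their Theorems 2 and 3.

COROLLARY. (i) *Let $\{N(i,0)\}$ be stationary and ergodic with mean $\mu\in(0,1)$. Then $\limsup_{t\to\infty}R(t)/\sqrt t<\infty$ a.s. In particular, $R(t)/[(\log t)^2\sqrt t]\to0$ a.s. The family $\{R(t)/\sqrt t:t\ge1\}$ is tight.*

(ii) *Let the $N(i,0)$ be i.i.d. with finite, strictly positive second moment. Then there is an $\eta>0$ such that $P\{R(t)>\eta\sqrt t\}\to1$ as $t\to\infty$.*

PROOF. In both cases (1.2) holds by the ergodic theorem. In case (i), Theorem 1 and the monotonicity of $R$ give $\sup_{t\ge1}R(t)/\sqrt t<\infty$ a.s., which implies all three assertions. In case (ii), apply Theorem 2 and take any positive $\eta<\mu\sqrt D/(64+544\mu)$. □

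KS prove the first assertion of (i) for Poisson initial conditions only. Their version of (ii) has probability $1-\varepsilon$ and an $\eta$ which depends on $\varepsilon$.

The upper bound is the easy half. Our proof of it is the particle count of KS, carried out conditionally on the initial configuration. The difficulty lies in the lower bound, since many particles might be absorbed in a single step of $R$. KS control this by estimating the sum of the squares of the numbers absorbed in the individual steps. They use heat kernel bounds and distinguish three ways in which two particles can be absorbed together; see their (3.13)–(3.22).

We do not estimate these numbers at all. If $R(t)<n$, then among any $2n$ particles there are $n$ which have not been triggers. Deleting them leaves the front unchanged up to time $t$. But a given particle is unlikely to be absorbed by a slow front which is independent of it. A union bound over the deleted set finishes the proof.

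REMARK 1. Deleting particles to gain independence is an idea of KS, who delete one or two at a time in their second moment estimate. The union bound is of the same kind as the sample compression argument in learning theory [Littlestone and Warmuth (1986), Floyd and Warmuth (1995)], with the triggers in the role of the compressed sample.

REMARK 2. More precise results are known under more restrictive hypotheses. For Poisson initial conditions, Sly (2016) proved linear growth when $\mu>1$, and Elboim, Nam and Sly (2020) found the scaling limit, of order $t^{2/3}$, when $\mu=1$. Dembo and Tsai (2019) identified $\lim R(t)/\sqrt t$ for $\mu<1$ in a "frictionless" model, whose front dominates the present one. Elboim, Nam and Sly remark that this can be used to identify the limit in the present model with Poisson initial conditions. Blore, Flynn and Hambly (2026) obtained the limit and its fluctuations for an analog with Brownian particles, again started from a Poisson process. We know of no earlier proof of part (ii) of the Corollary, in its full generality, other than the one in KS. We use none of these results, and our constants are not sharp.

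The other substantial result of KS, their Theorem 4, concerns a model which they call Caricature II. It has a fixed number $J$ of white particles, and each absorbed particle is replaced by a new one at a random distance from the front. In Section 4 we reprove that theorem by one application of Foster's criterion. We have nothing to add to Theorem 1 of KS, a linear upper bound whose proof is already brief.

By a change of time scale we may take $D=1$ in all proofs. Throughout, $S$ is a rate one symmetric simple random walk started at 0, and

$$M(t)=-\min_{s\le t}S(s),\qquad q_x(t)=P\{M(t)<x\}.$$

Thus $q_x(t)$ is the probability that a walk started at $x\ge1$ avoids 0 during $[0,t]$. In Sections 2 and 3 we condition on the initial configuration, so we regard it as nonrandom and satisfying (1.2).

**2. An upper bound for $R(t)$ when $\mu<1$.** We first record the three elementary facts about $S$ which are used in this paper.

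LEMMA 1. *For $t>0$ and integers $x\ge1$,*

$$EM(t)\le\sqrt t,\qquad P\{S(t)=-x\}\le\frac1{x+1},\qquad q_x(t)\le\frac{2x}{\sqrt t}.$$

PROOF. By reflection, $P\{M(t)\ge x\}\le P\{|S(t)|\ge x\}$. Hence $EM(t)\le E|S(t)|\le\sqrt t$.

For each $j\in\{0,\dots,x\}$, a path which ends at $-x$ visits $-j$. Reflecting it after the first such visit shows that $P\{S(t)=-x\}\le P\{S(t)=x-2j\}$. Summing over $j$ gives the second bound.

For the third we may assume that $x<b:=\lceil\sqrt t\rceil$. A walk started at $x$ leaves $(0,b)$ through $b$ with probability $x/b$, and its mean exit time is $x(b-x)\le x\sqrt t$. Therefore $q_x(t)\le x/b+x\sqrt t/t\le 2x/\sqrt t$. □

Let $H(n,t)$ be the number of particles which visit $(-\infty,n]$ during $[0,t]$, and let $F(r)=\sum_{i=1}^rN(i,0)$. For each $\lambda>\mu$ there is a $C<\infty$ such that $F(r)\le\lambda r+C$ for all $r\ge0$. Consequently,

$$EH(n,t)=\sum_{i\ge1}N(i,0)P\{i\le n+M(t)\}=EF(n+M(t))\le\lambda(n+\sqrt t)+C. \tag{2.1}$$

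In particular, whatever the value of $\mu$, only finitely many jumps occur in any bounded region of space–time. Since a.s. no two particles jump simultaneously, the times $\tau_k$ and the triggers are well defined.

PROOF OF THEOREM 1. Fix $\lambda>\mu$, $\delta>0$ and $\theta$ with $\lambda(1+\delta)<\theta<1$, and write $H_n=H(n,\delta^2n^2)$. If $\tau_n\le\delta^2n^2$, then the first $n$ triggers are all counted in $H_n$. Now $H_n$ is a sum of independent indicators, and $EH_n\le\theta n$ for large $n$ by (2.1). For such $n$,

$$P\{\tau_n\le\delta^2n^2\}\le P\{H_n\ge n\}\le\theta^nE\theta^{-H_n}\le\theta^n\exp[(\theta^{-1}-1)EH_n]\le(\theta e^{1-\theta})^n.$$

Since $\theta e^{1-\theta}<1$, the Borel–Cantelli lemma shows that a.s. $\tau_n>\delta^2n^2$ for all large $n$. Thus $R(t)<\lceil\sqrt t/\delta\rceil$ for all large $t$. Any $\delta<(1-\mu)/\mu$ is admissible, and the theorem follows. □

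**3. A lower bound for $R(t)$ at all densities.** The next lemma is the whole of the argument.

LEMMA 2. *If at least $2n$ particles start in $[17n,\ell]$, then*

$$P\{\tau_n>(32\ell)^2\}\le2^{-n}.$$

PROOF. Put $t=(32\ell)^2$ and fix a set $I$ of $2n$ particles which start in $[17n,\ell]$. For $B\subset I$, let $\tau_k^B$ be the value of $\tau_k$ in the system from which the particles of $B$ have been deleted. These times depend only on the paths of the particles outside $B$. For $\rho\in B$ define

$$\mathcal A(\rho,B)=\{\rho\text{ avoids }0\text{ during }[0,t]\}\cup\bigcup_{k=1}^n\{\tau_k^B\le t,\ \pi(\rho,\tau_k^B-)=k\}.$$

We claim that

$$\{\tau_n>t\}\subset\bigcup_{B\subset I,\ |B|=n}\ \bigcap_{\rho\in B}\mathcal A(\rho,B). \tag{3.1}$$

Assume that $\tau_n>t$. There are fewer than $n$ triggers during $[0,t]$, so some $B\subset I$ with $|B|=n$ contains none of them. For this $B$,

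$$\tau_k^B=\tau_k\qquad\text{whenever }\tau_k\le t. \tag{3.2}$$

Indeed, suppose inductively that $\tau^B_{k-1}=\tau_{k-1}$ and that each particle outside $B$ has the same color in both systems at that time. If $\tau_k\le t$, then the next jump of a white particle from $k$ to $k-1$ in the full system is made by a particle outside $B$. It is therefore also the next such jump in the reduced system. So $\tau_k^B=\tau_k$, and the same particles outside $B$ turn black in both systems. This proves (3.2).

Now let $\rho\in B$ visit 0 during $[0,t]$. By (1.1) it is black at time $t$. Thus $\pi(\rho,\tau_k-)=k$ for some $k<n$ with $\tau_k\le t$, and $\mathcal A(\rho,B)$ occurs by (3.2). This proves (3.1).

Next fix a nonrandom $B\subset I$ with $|B|=n$, and condition on the paths of all particles outside $B$. The $\tau_k^B$ are then constants, so the events $\mathcal A(\rho,B)$, $\rho\in B$, are independent. If $\rho$ starts at $x\in[17n,\ell]$, then by Lemma 1 the conditional probability of $\mathcal A(\rho,B)$ is at most

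$$q_x(t)+\sum_{k=1}^n\sup_{s>0}P\{S(s)=k-x\}\le\frac{2\ell}{\sqrt t}+\frac n{16n}=\frac18.$$

By (3.1), therefore, $P\{\tau_n>t\}\le\binom{2n}n8^{-n}\le2^{-n}$. □

PROOF OF THEOREM 2. Fix $K>17+2/\mu$. By (1.2), at least $2n$ particles start in $[17n,Kn]$ once $n$ is large. Lemma 2 and the Borel–Cantelli lemma show that a.s. $\tau_n\le(32Kn)^2$ for all large $n$. Thus $R(t)\ge\lfloor\sqrt t/(32K)\rfloor$ for all large $t$. Let $K\downarrow17+2/\mu$. □

**4. Positive recurrence with finitely many walkers.** This section does not use Theorems 1 and 2. Let $G$ be a distribution on $\{1,2,\dots\}$, with first two moments $\mu_1$ and $\mu_2$. In Caricature II the distances from the $J$ white particles to the front form a Markov chain $X(t)$ on $\Gamma=\{1,2,\dots\}^J$.

Each coordinate attempts each of the steps $\pm1$ at rate $D/2$, and the step is made unless it leads to 0. If a step to 0 is attempted from the state $x$, then $R$ increases by 1 and $X$ moves to the state $x'$ given by

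$$x_j'=\begin{cases}x_j-1,&\text{if }x_j\ge2,\\ Y_j,&\text{if }x_j=1.\end{cases}$$

Here $Y_1,\dots,Y_J$ are independent with distribution $G$ and are drawn anew each time. This is the process (4.1)–(4.4) of KS. We take $R(0)=0$ and write

$$L(x)=\sum_jx_j,\qquad Q(x)=\sum_jx_j^2,\qquad\nu(x)=\#\{j:x_j=1\}.$$

THEOREM 3. *Assume that $\mu_2<\infty$. There is a $J_0$, depending on $\mu_1$ only, such that $X$ is irreducible and positive recurrent for all $J\ge J_0$. If $\varphi$ denotes its invariant distribution, then for every initial state*

$$\lim_{t\to\infty}\frac{R(t)}t=\frac D2\sum_{x\in\Gamma}\varphi(x)\nu(x)>0\qquad a.s.$$

KS assume that $G$ has a finite tenth moment. The function $Q$ and the form of the next lemma come from their proof [see their Lemma 3 and (4.20)]. They work at the jump times of $R$, and use higher moments and martingale inequalities to return to continuous time. We avoid this by adding to $Q$ a multiple of the expected waiting time for the next jump of $R$, that is, of

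$$h(x)=\int_0^\infty\prod_{j=1}^Jq_{x_j}(u)\,du,\qquad x\in\Gamma.$$

LEMMA 3. *There are finite constants $\varepsilon_J$, $J\ge4$, with $\varepsilon_J\to0$, such that*

$$h(x)\le\frac{\varepsilon_J}J\,L(x)\min_jx_j\qquad\text{for all }x\in\Gamma.$$

PROOF. Let $\psi(v)=\sup_{a\ge1}q_a(a^2v)$, the supremum being over integers. By Lemma 1, $\psi(v)\le2/\sqrt v$. Also $\psi(v)<1$ for each $v>0$. Indeed, $q_a(a^2v)\le P\{S(a^2v)>-a\}$, and this probability is less than 1 for each $a$ and has a limit less than 1 as $a\to\infty$, by the central limit theorem.

Put $y=\min_jx_j$, $a=\lfloor2L(x)/J\rfloor$ and $m=\lfloor J/2\rfloor$. More than $J/2$ coordinates of $x$ are at most $a$. So apart from one coordinate equal to $y$, there are $m$ others which are at most $a$. Lemma 1 and the substitution $u=a^2v$ give

$$h(x)\le\int_0^\infty\frac{2y}{\sqrt u}\,q_a(u)^m\,du\le\frac{yL(x)}J\cdot4\int_0^\infty\frac{\psi(v)^m}{\sqrt v}\,dv.$$

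Take $\varepsilon_J$ to be four times the last integral. For $m\ge2$ the integrand is at most $v^{-1/2}\min(1,4/v)$, so $\varepsilon_J$ is finite and tends to 0 by dominated convergence. □

PROOF OF THEOREM 3. Choose $J_0\ge4$ such that $2\varepsilon_J\mu_1\le1$ for all $J\ge J_0$, and fix such a $J$. Set $h=0$ at points with a zero coordinate, and define

$$f=Q+(J+1)h.$$

Let $e_j$ be the $j$th unit vector and let

$$\mathcal L_0g(x)=\tfrac12\sum_j[g(x+e_j)+g(x-e_j)-2g(x)]$$

be the generator of $J$ free walks. On $\Gamma$ we have $\mathcal L_0Q=J$. Conditioning on the first step gives $\mathcal L_0h=-1$. Hence $\mathcal L_0f=-1$.

The generator $\mathcal L$ of $X$ differs from $\mathcal L_0$ only in that the step to $x-e_j$ is replaced by a step to $x'$ when $x_j=1$. In that case $f(x-e_j)=Q(x)-1$. Therefore,

$$\mathcal Lf(x)=-1+\tfrac12\nu(x)[Ef(x')-Q(x)+1]. \tag{4.1}$$

Suppose that $\nu(x)\ge1$, say $x_r=1$. Then

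$$EQ(x')\le\sum_j(x_j-1)^2+J\mu_2=Q(x)-2L(x)+J+J\mu_2.$$

Moreover, $\min_jx_j'\le Y_r$ and $L(x')\le L(x)+\sum_jY_j$. Since $E\{Y_rY_j\}\le\mu_2$ and $\mu_1\ge1$, Lemma 3 gives

$$(J+1)Eh(x')\le2\varepsilon_J[\mu_1L(x)+J\mu_2]\le L(x)+J\mu_2.$$

So the square bracket in (4.1) is at most $1+J+2J\mu_2-L(x)$. It follows that $\mathcal Lf$ is finite everywhere, and that $\mathcal Lf\le-1$ outside the finite set $\{x:L(x)\le1+J+2J\mu_2\}$.

We now apply Foster's criterion [Fayolle, Malyshev and Menshikov (1995), Section 2.2]. It says that an irreducible aperiodic transition matrix $T$ on a countable set is positive recurrent if there are a function $f\ge0$ and a constant $c>0$ with $Tf<\infty$ everywhere and $Tf\le f-c$ outside a finite set. The total jump rate of $X$ is at most $J$, so $T=\mathrm{Id}+\mathcal L/(2J)$ is an aperiodic transition matrix. It is irreducible, because nearest-neighbor steps connect $\Gamma$. The criterion applies with $c=1/(2J)$. Since $X$ is the chain $T$ run at the times of a Poisson process of rate $2J$, it too is irreducible and positive recurrent.

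Finally, $R$ jumps at rate $\nu(X(t))/2\le J/2$. Thus

$$Z(t)=R(t)-\tfrac12\int_0^t\nu(X(s))\,ds$$

is a martingale with $EZ(t)^2\le Jt/2$. Doob's inequality on the intervals $[0,2^k]$ and the Borel–Cantelli lemma give $Z(t)/t\to0$ a.s. By the ergodic theorem for positive recurrent chains [Norris (1997), Section 3.8], the time average of the bounded function $\nu$ converges a.s. to $\sum_x\varphi(x)\nu(x)$. This sum is strictly positive, because $\varphi$ charges every state. □
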